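\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\latt}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Grit}{Grit}

\begin{document}

\title[Leading coefficients and free algebras]{Leading Fourier--Jacobi coefficients and free algebras of meromorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55, 11F50, 32S22}
\keywords{Orthogonal modular forms, Hyperplane arrangements, Root systems, Jacobi forms, Additive lifts}

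\begin{abstract}
Wang and Williams constructed $147$ hyperplane arrangements on type IV domains for which the modular forms with poles on the arrangement form a polynomial algebra. We give a short proof of their theorem, with the same arrangements and the same weights. We show that all leading Fourier--Jacobi coefficients lie in an explicit polynomial ring, and we lift the generators of this ring. For root systems of types $A$ and $D$ the lifts come from a generating series of additive lifts, and for $E_6$ and $E_7$ from a change of cusp. The proof uses no compactification, Jacobian criterion, Borcherds product or computer calculation. It also settles five of the seventeen further cases predicted by Wang and Williams.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free algebras of meromorphic modular forms}
Period maps identify a number of moduli spaces with complements of hyperplane arrangements in arithmetic quotients of type IV domains. Under a condition on the arrangement, Looijenga \cite{Loo03} compactified such a complement by the $\mathrm{Proj}$ of the algebra of modular forms with poles on the arrangement. One would therefore like to know when this algebra is free. For holomorphic forms freeness is rare: the first example is due to Igusa \cite{Igu62}, and there is none in dimension greater than ten \cite{VS17}. Wang and Williams \cite{WW} found that it is much more common once poles are allowed. In this paper we give a short proof of their result.

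Let $L=L_0\oplus L_1$, where $L_0=\bigoplus_{j=1}^r A_{m_j}$ with $r\geq 0$, and put
$$
\kappa=12-\sum_{j=1}^r(m_j+1).
$$
The decomposition is part of the data. We always assume that $L$ is of one of the following types:
\begin{equation}\label{eq:families}
\begin{aligned}
&\text{$A$-type:} && L_1=A_m, \quad m\geq 1, \quad \kappa>m+1;\\
&\text{$AD$-type:} && L_1=D_m, \quad m\geq 4, \quad \kappa>m;\\
&\text{$AE$-type:} && L_1=E_6 \text{ or } E_7, \quad \kappa\geq 8.
\end{aligned}
\end{equation}
Let $M=2U\oplus L$, where $U$ is the hyperbolic plane. Let $\cD$ be the type IV domain of $M$, and let $\Gamma=\widetilde{\mathrm O}^+(M)$ be the group of isometries of $M$ that preserve $\cD$ and act trivially on $M'/M=L'/L$. For $\gamma\in L'/L$, let $\delta_\gamma$ be the least norm $\latt{\ell,\ell}$ of a vector $\ell\in L+\gamma$. Let $H(a,\gamma)$ be the union of the hyperplanes $v^\perp\subset\cD$ for which $v\in M+\gamma$ is primitive in $M'$ and $(v,v)=2a$. The arrangement of \cite{WW} is
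\begin{equation}\label{eq:arrangement}
\cH_L=\bigcup_{j=1}^r H\Big(\frac{m_j}{2(m_j+1)},u_j\Big)\ \cup\ \bigcup_{\delta_\gamma>2}H\Big(\frac{\delta_\gamma}{2}-1,\gamma\Big),
\end{equation}
where $u_j$ is a minimal vector of $A_{m_j}'$. We write $M_*^!(L)$ for the graded algebra of meromorphic modular forms for $\Gamma$, of integral weight and trivial character, that are holomorphic outside $\cH_L$.

\begin{theorem}\label{th:main}
For every $L$ in \eqref{eq:families}, the algebra $M_*^!(L)$ is freely generated by $\rk(L)+3$ forms:
\begin{enumerate}
\item two of Eisenstein type, whose zeroth Fourier--Jacobi coefficients are the Eisenstein series of weights $4$ and $6$;
\item for each $j$, $m_j$ of abelian type, of weights $1,2,\dots,m_j-1$ and $m_j+1$;
\item $\rk(L_1)+1$ of Jacobi type, of weights $\kappa t-d$, where $(-d,t)$ runs through the weights and indices of the generators of the ring of Weyl-invariant weak Jacobi forms for $L_1$.
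\end{enumerate}
\end{theorem}

The pairs $(d,t)$ are listed in Theorem \ref{th:Wirth}. For the $142$ lattices of $A$-type and $AD$-type and for $E_6$, $A_1\oplus E_6$, $A_2\oplus E_6$, $E_7$, $A_1\oplus E_7$, Theorem \ref{th:main} is \cite[Theorem 1.2]{WW} in its precise form \cite[Theorem 5.4]{WW}. The other five lattices of $AE$-type are among the seventeen for which the appendix of \cite{WW} predicts a free algebra. We do not treat the remaining twelve. The other theorems of \cite{WW} are neither used nor reproved here.

\subsection{Earlier work and the idea of the proof}
The only proof of the full theorem known to us is the original one. It verifies Looijenga's condition for each $\cH_L$, establishes a Jacobian criterion for freeness, and constructs a Borcherds product with the divisor expected of the Jacobian. Its generators of abelian type rely on the theta block conjecture, which is proved along the way. Its generators of Jacobi type rely on computer calculations, made in \cite{WW20} for $D_8$ and in \cite[\S 6]{WW} for $A_2\oplus E_6$ and $A_1\oplus E_7$. Some cases with $\cH_L=\emptyset$ can also be treated with $\mathrm{K3}$ surfaces, as in Vinberg's work \cite{Vin10}. More recently, Clingher, Malmendier and Williams \cite{CMW26} realized generators for $A_7$ and $D_8$ as coefficients of Weierstrass models.

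We return to the method which Aoki \cite{Aok00} used for Igusa's theorem, and which was extended in \cite{WW20} to the fourteen cases with $\cH_L=\emptyset$. One bounds the possible leading Fourier--Jacobi coefficients, and then shows that all of them occur. There are three steps.

(I) We observe that $\cH_L$ consists of all hyperplanes of norm less than one, with one orbit removed if $L_1=A_m$. This makes it easy to locate the poles near the cusp, and Aoki's argument then places every leading coefficient in an explicit polynomial ring $R(L)$. This step replaces Looijenga's condition, the Jacobian criterion and the Borcherds product.

(II) We lift the sums $\sum_\lambda\wp^{(k)}(\latt{\lambda,\fz})$ additively and exponentiate their generating series. The high-order poles cancel, because on the level of Jacobi forms the exponential is a product of quotients of $\sigma$-functions. This gives all generators of abelian type and all generators of index two for $D_m$.

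(III) The isometry $2U\oplus A_3\oplus E_7\cong 2U\oplus A_1\oplus D_9$ respects the arrangements, by (I). A dimension count then gives the theorem for $A_3\oplus E_7$. The five $AE$-cases of \cite{WW} follow by restriction.

Several ingredients are taken from earlier work. The generators of $R(L)$ are the leading coefficients prescribed in \cite[\S 5.1]{WW}, and we construct the generators of Eisenstein type and of index one as in that paper. Step (II) extends to all weights two constructions which \cite[\S 5.3]{WW} carries out in weights at most four: abelian generators from additive lifts, and generators of index two as a form with double poles times the square of a lifted theta block. Describing Jacobi forms of types $A$ and $D$ by Weierstrass functions is a known technique; see \cite{Wir92, Ber00, AG20}. Isometries like the one in (III) are familiar from elliptic fibrations on $\mathrm{K3}$ surfaces; see for example \cite{CMW24}.

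Beyond the basic theory of Jacobi forms, we quote five results: Eichler's criterion, Wirthm\"uller's theorem, the description of weak Jacobi forms for a direct sum, Borcherds' additive lift, and Nikulin's uniqueness theorem for indefinite lattices. The first four are also inputs to the original proof.

\subsection{Plan of the paper}
In \S\ref{sec:forms} we describe $\cH_L$ and define Fourier--Jacobi expansions of forms with poles. In \S\ref{sec:Jacobi} we collect what we need on Jacobi forms and additive lifts. Steps (I) and (II) are carried out in \S\ref{sec:free}, and step (III) in \S\ref{sec:AE}. The appendix lists the weights in the five additional cases.

\section{Modular forms with poles on hyperplanes of small norm}\label{sec:forms}
In this section we characterize $\cH_L$ by norms and determine which hyperplanes come near the cusp.

\subsection{The arrangement}
A \emph{meromorphic modular form} of weight $k$ is a $\Gamma$-invariant meromorphic function on the affine cone over $\cD$ that is homogeneous of degree $-k$. A \emph{hyperplane} is a divisor $v^\perp\subset\cD$ with $v\in M'$ and $(v,v)>0$. Its \emph{norm} is $(v,v)$, where $v$ is chosen primitive in $M'$.

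Eichler's criterion \cite[Proposition 3.3]{GHS09} says that $\Gamma$ is transitive on the primitive vectors of $M'$ with given norm and given class modulo $M$. So each $H(a,\gamma)$ is one orbit of hyperplanes. For primitive $\ell\in L'$ we write $H(\ell)=H(\latt{\ell,\ell}/2,\ell)$ for the orbit of $\ell^\perp$.

The least norms in the nonzero classes of the discriminant group are $i(n+1-i)/(n+1)$, $1\le i\le n$, for $A_n$. They are $1$ and $m/4$ for $D_m$, $4/3$ for $E_6$, and $3/2$ for $E_7$. Together with \eqref{eq:families} this gives
\begin{equation}\label{eq:delta}
1/2\leq\delta_\gamma\leq 11/4 \qquad (0\neq\gamma\in L'/L).
\end{equation}
It also shows that the nonzero vectors in $L'$ of norm less than one are exactly the minimal vectors in the duals of the components of type $A$.

\begin{lemma}\label{lem:arrangement}
If $L$ is of $AD$-type or $AE$-type, then $\cH_L$ consists of all hyperplanes of norm less than one. If $L$ is of $A$-type, it consists of all of these except the orbit $H(u)$, where $u$ is a minimal vector of $L_1'$. In every case $\cH_L$ contains all hyperplanes of norm less than $1/2$.
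\end{lemma}

\begin{proof}
The hyperplanes in \eqref{eq:arrangement} have norm less than one by \eqref{eq:delta}, and the classes $\pm u$ do not occur there. Conversely, let $v\in M+\gamma$ be primitive with $0<(v,v)<1$. Since $(v,v)\equiv\delta_\gamma\bmod 2$, either $(v,v)=\delta_\gamma-2$ or $(v,v)=\delta_\gamma$. In the first case $v^\perp$ lies in the second union in \eqref{eq:arrangement}. In the second case it lies in $H(\ell)$ for a vector $\ell\in L'$ of norm less than one, that is, in some $H(u_j)$ or in $H(u)$.
\end{proof}

\subsection{Fourier--Jacobi expansions}
Write vectors of $M\otimes\CC$ as $(a,b,\ell,c,d)$, with norm $\latt{\ell,\ell}-2ad-2bc$. We identify $\cD$ with the set of points $(\tau,\fz,\omega)\in\HH\times(L\otimes\CC)\times\HH$ satisfying
$$
\nu:=2\im\tau\im\omega-\latt{\im\fz,\im\fz}>0,
$$
and we evaluate modular forms at $\cZ=(1,\tau,\fz,\omega,\frac12\latt{\fz,\fz}-\tau\omega)$. Put $q=e^{2\pi i\tau}$, $\zeta^\ell=e^{2\pi i\latt{\ell,\fz}}$ and $\xi=e^{2\pi i\omega}$. The group $\Gamma$ contains the Jacobi group of $L$ (see \cite{Gri94}) and the Weyl group $W(L)$. It also contains the reflection in $(0,1,0,-1,0)$, which gives
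\begin{equation}\label{eq:symmetry}
F(\tau,\fz,\omega)=F(\omega,\fz,\tau)
\end{equation}
for every modular form $F$. We work on the open set
$$
\Omega=\{(\tau,\fz,\omega)\in\cD:\ \nu>1,\ \nu>(\im\tau)^2\}.
$$

\begin{lemma}\label{lem:cusp}
Let $v\in M'$ with $0<(v,v)\leq 1$. If $v^\perp$ meets $\Omega$, then $v=(0,0,\ell,c,d)$. Thus $(v,v)=\latt{\ell,\ell}$, and $v^\perp$ has the equation $\latt{\ell,\fz}=c\tau+d$.
\end{lemma}

\begin{proof}
Let $v=(a,b,\ell,c,d)$ be orthogonal to a point $\cZ$ of $\Omega$. The real and imaginary parts of $\cZ$ are orthogonal and have norm $-\nu$. Their orthogonal complement is positive definite and contains $v$. The projection of a real isotropic vector $e$ to this complement has norm $|(e,\cZ)|^2/\nu$. For $e=(0,0,0,x,y)$, the Cauchy--Schwarz inequality gives
$$
(bx+ay)^2\leq|x\tau+y|^2/\nu .
$$
Taking $(x,y)=(0,1)$ shows that the integer $a$ is zero. Taking $(x,y)=(1,-\re\tau)$ then shows that $b=0$.
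\end{proof}

Let $F\neq0$ be a meromorphic function on $\Omega$, of period one in $\omega$, whose poles lie on hyperplanes of norm at most one. By Lemma \ref{lem:cusp} the equations of the poles do not involve $\omega$. For fixed $(\tau,\fz)$ the variable $\omega$ ranges over an upper half-plane, so
$$
F=\sum_{t\in\ZZ}F_t(\tau,\fz)\,\xi^t,\qquad F_t=\int_0^1F\,\xi^{-t}\,d(\re\omega),
$$
with $F_t$ meromorphic on $\HH\times(L\otimes\CC)$. Let $x=\latt{\ell,\fz}-c\tau-d$ with $\ell\neq0$, and let $s\in\ZZ$ be the order of $F$ along $x=0$. Applying the integral to $x^{-s}F$, we see that every $F_t$ has order at least $s$ along $x=0$, and that
\begin{equation}\label{eq:termwise}
0\neq(x^{-s}F)|_{x=0}=\sum_t(x^{-s}F_t)|_{x=0}\ \xi^t .
\end{equation}
In particular, \emph{$F$ is holomorphic on $\Omega$ if and only if all $F_t$ are holomorphic.}

If $F$ is a modular form, then $F_t$ is $W(L)$-invariant and transforms like a Jacobi form of index $t$ and of the same weight as $F$.

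\section{Jacobi forms and additive lifts}\label{sec:Jacobi}
In this section we state the quoted results on Jacobi forms and on the additive lift, and put them into the shape we need. We write $G_k=1+O(q)$ for the Eisenstein series of even weight $k$, so that $E_6$ always denotes a lattice. As usual $\Delta=q+O(q^2)$ is the cusp form of weight $12$.

\subsection{Wirthm\"uller's theorem}
Let $K$ be an even positive definite lattice. A \emph{weak Jacobi form} of weight $k$ and index $t$ for $K$ is a holomorphic function $\varphi=\sum_{n\geq0}\sum_{\ell\in K'}f(n,\ell)q^n\zeta^\ell$ on $\HH\times(K\otimes\CC)$ such that
\begin{align*}
\varphi\Big(\frac{a\tau+b}{c\tau+d},\frac{\fz}{c\tau+d}\Big)&=(c\tau+d)^k e^{\pi i t c\latt{\fz,\fz}/(c\tau+d)}\varphi(\tau,\fz),\\
\varphi(\tau,\fz+x\tau+y)&=e^{-\pi it(\latt{x,x}\tau+2\latt{x,\fz})}\varphi(\tau,\fz)
\end{align*}
for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\ZZ)$ and $x,y\in K$. For an irreducible root lattice $K$, let $J(K)$ be the bigraded ring of $W(K)$-invariant weak Jacobi forms.

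\begin{theorem}[{\cite[Theorem 3.6]{Wir92}; see also \cite{Wan21}}]\label{th:Wirth}
For $K\neq E_8$, the ring $J(K)$ is a polynomial ring over $\CC[G_4,G_6]$ in $\rk(K)+1$ generators. Their weights $-d$ and indices $t$ are given by the following pairs $(d,t)$:
\begin{align*}
A_n:&\quad (0,1),\ (2,1),\ (3,1),\ \dots,\ (n+1,1);\\
D_m:&\quad (0,1),\ (2,1),\ (4,1),\ (m,1),\ \text{and } (2j,2) \text{ for } 3\leq j\leq m-1;\\
E_6:&\quad (0,1),\ (2,1),\ (5,1),\ (6,2),\ (8,2),\ (9,2),\ (12,3);\\
E_7:&\quad (0,1),\ (2,1),\ (6,2),\ (8,2),\ (10,2),\ (12,3),\ (14,3),\ (18,4).
\end{align*}
\end{theorem}

Let $J(L)$ be the ring of $W(L)$-invariant weak Jacobi forms in which each irreducible component of $L$ carries its own index. By \cite[Theorem 2.4]{WW23}, the $\CC[G_4,G_6]$-module of weak Jacobi forms of index one for an orthogonal sum of two lattices is, via multiplication, the tensor product of the modules for the summands. We apply this to the rescaled components of $L$ and take Weyl invariants. It follows that \emph{$J(L)$ is the polynomial ring over $\CC[G_4,G_6]$ in the generators attached to all components of $L$.}

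For a form of weight $k$ and index one for $L$, the coefficient $f(n,\ell)$ depends only on $2n-\latt{\ell,\ell}$ and on $\ell\bmod L$, and $f(n,-\ell)=(-1)^kf(n,\ell)$. Its $q^0$-term therefore lies in the space $V$ with basis
$$
\sum_{\ell\in L+\gamma,\ \latt{\ell,\ell}=\delta_\gamma}\zeta^\ell\qquad(\gamma\in L'/L).
$$

\begin{lemma}\label{lem:q0}
Let $k\geq1$, and let $g\in V$ satisfy $g(-\fz)=(-1)^kg(\fz)$. If $k=2$, assume also that $g(0)=0$. Then $g$ is the $q^0$-term of a weak Jacobi form of weight $k$ and index one for $L$.
\end{lemma}

\begin{proof}
The forms in $J(L)$ with index one on every component make up a free $\CC[G_4,G_6]$-module. By Theorem \ref{th:Wirth} it has a basis of $|L'/L|=\dim V$ forms $\varphi_i$ of weights $-d_i$, where $d_1=0$ and all other $d_i$ are at least two. Let $g_i$ be the $q^0$-term of $\varphi_i$. It has parity $(-1)^{d_i}$ in $\fz$.

Suppose that $\sum c_ig_i=0$, where all $d_i$ involved have the same parity. For large $w$ of that parity, $\sum c_iG_{w+d_i}\varphi_i$ is $\Delta$ times an element of the module. Freeness forces $c_i=0$ for all $i$. Hence the $g_i$ are a basis of $V$.

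Now write $g=\sum c_ig_i$, the sum being over $d_i\equiv k\bmod 2$. The form $\sum c_iG_{k+d_i}\varphi_i$ is as required, provided that the non-modular series $G_2$ does not occur. It can occur only for $k=2$ and $i=1$. Forms of negative weight vanish at $\fz=0$, so $g_i(0)=0$ for $i>1$, and then $g_1(0)\neq0$ because $1\in V$. So $g(0)=0$ gives $c_1=0$.
\end{proof}

\subsection{Generators of types \texorpdfstring{$A$ and $D$}{A and D}}\label{subsec:AD}
Let $\sigma(x)$ be the Weierstrass $\sigma$-function of $\ZZ\tau+\ZZ$. Put $\rho_k=\partial_x^k\log\sigma$ for $k\geq1$, so that $\rho_2=-\wp$, and
\begin{equation}\label{eq:theta}
\theta(x)=e^{-\pi^2G_2x^2/6}\sigma(x)=\frac{\sin\pi x}{\pi}\prod_{n\geq1}\frac{(1-q^ne^{2\pi ix})(1-q^ne^{-2\pi ix})}{(1-q^n)^2}.
\end{equation}
If a finite set $\Lambda\subset K'$ satisfies $\sum_{\lambda\in\Lambda}\latt{\lambda,\fz}^2=t\latt{\fz,\fz}$ with $t\in\ZZ$, then the theta block $\theta_\Lambda=\prod_{\lambda\in\Lambda}\theta(\latt{\lambda,\fz})$ is a weak Jacobi form of weight $-|\Lambda|$ and index $t$.

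Let $K$ be $A_n\subset\ZZ^{n+1}$ or $D_m\subset\ZZ^m$, with the usual coordinates $z_i$. Define $\Lambda=\Lambda(K)\subset K'$ by requiring that the linear forms $x_\lambda=\latt{\lambda,\fz}$ be
$$
z_1,\dots,z_{n+1}\quad\text{for $A_n$},\qquad\qquad \pm z_1,\dots,\pm z_m\quad\text{for $D_m$}.
$$
In both cases $\Lambda$ is the set of shortest vectors in one class of $K'/K$, and $\sum\lambda=0$. For $A_n$ the form $\theta_\Lambda$ has index one. For $D_m$ we have $\theta_\Lambda=\pm\psi^2$, where $\psi=\prod_i\theta(z_i)\in J(D_m)$ has weight $-m$ and index one. Define $p_k$ and $h_k$ by
\begin{equation}\label{eq:h}
p_k=\sum_{\lambda\in\Lambda}\rho_k(x_\lambda),\qquad
\sum_{k\geq0}h_kw^k=\exp\Big(\sum_{k\geq1}p_k\frac{w^k}{k!}\Big)=\prod_{\lambda\in\Lambda}\frac{\sigma(x_\lambda+w)}{\sigma(x_\lambda)}.
\end{equation}
The last equality is Taylor's formula for $\log\sigma$. It shows that \emph{$\theta_\Lambda h_k$ is holomorphic for every $k$.}

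\begin{lemma}\label{lem:generators}
The generators of $J(A_n)$ may be taken to be $\theta_\Lambda h_k$ for $0\leq k\leq n+1$, $k\neq n$. The generators of $J(D_m)$ of index two may be taken to be $\psi^2h_{2k}$ for $1\leq k\leq m-3$.
\end{lemma}

\begin{proof}
Each $p_k$ is Weyl-invariant, is regular at $q=0$, and transforms with weight $k$ and index zero. (For $k=1$ this uses $\sum\lambda=0$.) Hence $\theta_\Lambda h_k$ lies in $J(K)$ and has weight $k-|\Lambda|$.

Let $\varphi\in J(K)$ have weight $-d$. If its Taylor series at $\fz=0$ begins in degree $j$, then the coefficients in that degree are modular forms of weight $j-d$. So $j\geq d$, and the part $S(\varphi)$ of degree $d$ is a Weyl-invariant polynomial with constant coefficients. The map $S$ is a ring homomorphism that kills $G_4$ and $G_6$. Since $\sigma(x)=x+O(x^5)$, the polynomial $S(\theta_\Lambda h_k)$ is the elementary symmetric polynomial $e_{|\Lambda|-k}$ in the $x_\lambda$.

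A form of index one with $S(\varphi)\neq0$ is not in the ideal $(G_4,G_6)$, so it can replace a generator of its weight and index. This proves the claim for $A_n$, and it lets us take $\psi$ as the generator of $J(D_m)$ with $(d,t)=(m,1)$.

Finally, $S(\psi^2h_{2k})=\pm e_j(z_1^2,\dots,z_m^2)$ with $j=m-k\in[3,m-1]$. The invariant polynomials for $W(D_m)$ are freely generated by $z_1\cdots z_m=S(\psi)$ and the $e_i(z_1^2,\dots,z_m^2)$ with $1\leq i<m$. So $S(\psi^2h_{2k})$ is not a polynomial in $S(\psi)$ and invariants of degree less than $2j$. The expression of $\psi^2h_{2k}$ in the generators must therefore involve the generator with $(d,t)=(2j,2)$. For reasons of weight and index it does so linearly, with a constant coefficient. Hence $\psi^2h_{2k}$ can replace that generator.
\end{proof}

\subsection{The additive lift}
The following is Borcherds' singular version of the Gritsenko lift, written in terms of Jacobi forms by means of the theta decomposition.

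\begin{theorem}[{\cite[Theorem 14.3]{Bor98}}]\label{th:lift}
Let $\varphi=\sum f(n,\ell)q^n\zeta^\ell$ be a weak Jacobi form of weight $k\geq1$ and index one for $L$. There is a meromorphic modular form $\Grit(\varphi)$ of weight $k$ for $\Gamma$ with the following properties.
\begin{enumerate}
\item Its poles lie on hyperplanes $v^\perp$ with $v\in M+\ell$, $(v,v)=\latt{\ell,\ell}-2n>0$ and $f(n,\ell)\neq0$.
\item For generic $\im\fz$ and $\im\omega\gg\im\tau\gg0$,
$$
\Grit(\varphi)=\mathrm{const}+\sum_{n,\ell,t}\ \sum_{a\geq1}a^{k-1}f(nt,\ell)\,(q^n\zeta^\ell\xi^t)^a,
$$
where $n,t\geq0$ and $\ell\in L'$, subject to $\latt{\ell,\im\fz}>0$ when $n=t=0$.
\end{enumerate}
\end{theorem}

The formula for $F_0$ in the next corollary is known (compare \cite[\S 3.2]{WW}). We include a proof for completeness.

\begin{corollary}\label{cor:lift}
Suppose that $f(0,\ell)=0$ whenever $\latt{\ell,\ell}>1$, and let $F=\Grit(\varphi)$. The poles of $F$ lie on $\cH_L$ and on the orbits $H(\ell)$ with $\ell\neq0$ and $f(0,\ell)\neq0$. The coefficients $F_t$ vanish for $t<0$ and are holomorphic for $t>0$. Moreover $F_1=\varphi$ and
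$$
F_0=c_kf(0,0)G_k-\frac{1}{2(2\pi i)^k}\sum_{\ell\neq0}f(0,\ell)\rho_k(\latt{\ell,\fz}).
$$
The first term is present only for even $k\geq4$, and then $c_k$ is a nonzero constant.
\end{corollary}

\begin{proof}
In Theorem \ref{th:lift} (1) we may take $\ell$ to be shortest in its class. Then $n\in\{0,1\}$ and $(v,v)\leq1$, by \eqref{eq:delta} and the hypothesis. If $v$ is imprimitive, then $v^\perp$ has norm at most $1/4$ and lies in $\cH_L$ by Lemma \ref{lem:arrangement}. If $v$ is primitive, then $v^\perp$ lies in $H(\ell)$ for $n=0$ and in $\cH_L$ for $n=1$.

For $t>0$, part (2) gives the finite sum $F_t=t^{-1}\sum_{ad=t}\sum_{b\bmod d}a^k\varphi((a\tau+b)/d,a\fz)$. For $t=0$ we use the following consequence of \eqref{eq:theta}, in which $y=e^{2\pi ix}$ and $|q|<|y|<1$:
$$
-(2\pi i)^{-k}\partial_x^k\log\theta=\mathrm{const}+\sum_{a\geq1}a^{k-1}\Big(y^a+\sum_{n\geq1}q^{an}\big(y^a+(-1)^ky^{-a}\big)\Big).
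$$
It shows that $g=F_0+\frac12(2\pi i)^{-k}\sum_{\ell\neq0}f(0,\ell)\rho_k(\latt{\ell,\fz})$ has the form
$$
g=\mathrm{const}+f(0,0)\sum_{a,n\geq1}a^{k-1}q^{an}+G_2\,P(\fz),
$$
where $P$ is a homogeneous polynomial of degree $2-k$, and $P=0$ if $k>2$. Since $g$ transforms with weight $k$ and index zero under $\mathrm{SL}_2(\ZZ)$, its Taylor coefficients of degree $j$ in $\fz$ are modular forms of weight $k+j$. So $g=0$ if $k$ is odd or $k=2$. Otherwise $g=c_kf(0,0)G_k$, where $1/c_k$ is the coefficient of $q$ in $G_k$.
\end{proof}

\section{Free algebras for lattices of \texorpdfstring{$A$-type and $AD$-type}{A-type and AD-type}}\label{sec:free}
In this section we reduce Theorem \ref{th:main} to a lifting problem, for all $L$ in \eqref{eq:families}. We then solve this problem for the first two families.

\subsection{The ring of leading terms}
Let $\theta^{(j)}$ and $h^{(j)}_k$ be the functions $\theta_\Lambda$ and $h_k$ attached to the component $A_{m_j}$ of $L_0$. Put $\Theta=\prod_j\theta^{(j)}$, so that $\Delta\Theta$ has weight $\kappa$. For $\phi\in J(L_1)$ of weight $-d$ and index $t$, define
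$$
\widehat\phi=(\Delta\Theta\xi)^t\phi,
$$
and give it weight $\kappa t-d$ and index $t$. Let $R(L)$ be the bigraded $\CC$-algebra generated by
\begin{equation}\label{eq:R}
G_4,\ G_6;\qquad h^{(j)}_k\quad(1\leq j\le r,\ 1\leq k\leq m_j+1,\ k\neq m_j);\qquad\widehat\phi_i,
\end{equation}
where the $\phi_i$ are the generators of $J(L_1)$, and the first two groups have index zero.

The elements \eqref{eq:R} are algebraically independent. Indeed, together with the $\theta^{(j)}$ and $\xi$ they generate the same field as $\xi$ and the free generators of $J(L)$ over $\CC$, and the two lists have the same length. Their weights are those of Theorem \ref{th:main}. These weights are positive, because $d/t$ is at most $m+1$ for $A_m$, at most $m$ for $D_m$, and at most $5$ for $E_6$ and $E_7$. So the part $R_k(L)$ of weight $k$ is finite-dimensional.

\begin{theorem}\label{th:leading}
Let $0\neq F\in M_k^!(L)$. Then $F_t=0$ for $t<0$. If $t$ is the least index with $F_t\neq0$, then $F_t\xi^t\in R_k(L)$.
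\end{theorem}

We call this $t$ the \emph{$\xi$-order} of $F$, and $F_t\xi^t$ its \emph{leading term}.

\begin{proof}
By Lemmas \ref{lem:arrangement} and \ref{lem:cusp}, a hyperplane of $\cH_L$ that meets $\Omega$ has the equation $\latt{\ell,\fz}=c\tau+d$, where $\ell$ is a minimal vector of some $A_{m_j}'$. So $\Theta$ vanishes on it. Since $\cH_L$ has finitely many orbits, $\Theta^NF$ is holomorphic on $\Omega$ for some $N\geq0$. Hence every $\Theta^NF_t$ is holomorphic.

Write $\fz=(\fz_0,\fz_1)$ according to $L=L_0\oplus L_1$, and fix $\tau$ and a generic $\fz_0$. Then $F_t$ is an entire function of $\fz_1$. The function $|F_t|\exp(-\pi t\latt{\im\fz_1,\im\fz_1}/\im\tau)$ is periodic under $L_1\tau+L_1$, hence bounded. For $t<0$, Liouville's theorem gives $F_t=0$.

Now let $t$ be the least index with $F_t\neq0$, and let $\fz$ be real and generic. The points with $\im\tau=\im\omega=1$ lie in $\Omega$ and avoid the poles of $F$. Computing Fourier coefficients there and using \eqref{eq:symmetry}, we find that the coefficient of $q^n$ in $F_t$ equals the coefficient of $q^t$ in $F_n$. This is zero for $n<t$. Thus $\Theta^NF_t=O(q^t)$ for generic real $\fz$, and by the identity theorem for all $\fz$.

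It follows that $\Theta^NF_t/\Delta^t$ lies in $J(L)$, with index $N+t$ on each $A_{m_j}$ and index $t$ on $L_1$. By Lemma \ref{lem:generators}, any such form is $\Theta^{N+t}$ times a polynomial in $G_4$, $G_6$, the $h^{(j)}_\bullet$ of \eqref{eq:R} and the $\phi_i$, of index $t$ in the $\phi_i$. Multiplying by $\Delta^t\Theta^{-N}\xi^t$ gives $F_t\xi^t\in R_k(L)$.
\end{proof}

We say that a bihomogeneous element of $R(L)$ \emph{lifts} if it is the leading term of a form in $M_*^!(L)$.

\begin{corollary}\label{cor:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item the generators \eqref{eq:R} lift;
\item every nonzero bihomogeneous element of $R(L)$ lifts;
\item $\dim M_k^!(L)=\dim R_k(L)$ for all $k$.
\end{enumerate}
If they hold, then any lifts of \eqref{eq:R} freely generate $M_*^!(L)$, and Theorem \ref{th:main} holds for $L$.
\end{corollary}

\begin{proof}
Filter $M_*^!(L)$ by the $\xi$-order. By Theorem \ref{th:leading} the associated graded algebra is a subalgebra of $R(L)$. The filtration is finite in each weight, since $\dim R_k(L)<\infty$. Each of the three conditions says that this subalgebra is all of $R(L)$. In that case the leading terms of the monomials in the lifts are a basis of $R(L)$, so the monomials themselves are a basis of $M_*^!(L)$.
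\end{proof}

\subsection{Lifting the generators}
The following lemma is the main step.

\begin{lemma}\label{lem:key}
Let $K$ be a component of $L_0$, or let $K=L_1=D_m$. Let $\Lambda$ and $h_k$ be as in \S\ref{subsec:AD}, and let $\lambda_0\in\Lambda$. For every $k\geq1$ there is a meromorphic modular form $Q_k=h_k+O(\xi)$ of weight $k$, with poles on $\cH_L\cup H(\lambda_0)$, such that $\theta_\Lambda Q_k$ is holomorphic on $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:q0} there is a weak Jacobi form of weight $k$ and index one for $L$ whose $q^0$-term is
$$
-(2\pi i)^k\sum_{\lambda\in\Lambda}\big(\zeta^\lambda+(-1)^k\zeta^{-\lambda}\big),
$$
plus a suitable constant if $k=2$. Let $P_k$ be its additive lift. By Corollary \ref{cor:lift}, the poles of $P_k$ lie on $\cH_L\cup H(\lambda_0)$, and $P_k=p_k+O(\xi)$. All Fourier--Jacobi coefficients of $P_k-p_k$ are holomorphic, so $P_k-p_k$ is holomorphic on $\Omega$. Define $Q_k$ by
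$$
\sum_{k\geq0}Q_kw^k=\exp\Big(\sum_{k\geq1}P_k\frac{w^k}{k!}\Big)=\Big(\sum_{k\geq0}h_kw^k\Big)\exp\Big(\sum_{k\geq1}(P_k-p_k)\frac{w^k}{k!}\Big).
$$
The middle expression shows that $Q_k$ is a polynomial of weight $k$ in $P_1,\dots,P_k$. The last one shows that $Q_k=h_k+O(\xi)$, and that $\theta_\Lambda Q_k$ is holomorphic on $\Omega$, because all $\theta_\Lambda h_i$ are holomorphic.
\end{proof}

\begin{lemma}\label{lem:low}
For every $L$ in \eqref{eq:families}, the generators \eqref{eq:R} of index zero and one lift.
\end{lemma}

\begin{proof}
\emph{Eisenstein type.} For $k=4,6$, Lemma \ref{lem:q0} provides a form of weight $k$ with $q^0$-term $1$. By Corollary \ref{cor:lift}, its additive lift lies in $M_k^!(L)$ and has leading term $c_kG_k$.

\emph{Abelian type.} For $K=A_{m_j}$ we have $H(\lambda_0)\subset\cH_L$, so $Q_k$ lifts $h_k^{(j)}$.

\emph{Jacobi type.} If $\phi\in J(L_1)$ is a generator of index one, then $\Delta\Theta\phi$ has positive weight, index one and vanishing $q^0$-term. By Corollary \ref{cor:lift}, $\Grit(\Delta\Theta\phi)$ lifts $\widehat\phi$.
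\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for $A$-type and $AD$-type]
By Corollary \ref{cor:criterion} and Lemmas \ref{lem:generators} and \ref{lem:low}, it remains to lift $(\Delta\Theta\xi)^2\psi^2h_{2k}$ when $L_1=D_m$. Let $B=\Grit(\Delta\Theta\psi)\in M^!_{\kappa-m}(L)$, and take $Q_{2k}$ from Lemma \ref{lem:key} with $K=D_m$. Then $B^2Q_{2k}$ has the required leading term. Its poles lie on $\cH_L$ and on the orbit of the hyperplane $z_1=0$.

The Fourier expansion shows that $B$, like $\psi$, is odd in $z_1$. So $B$ vanishes on $z_1=0$. Since $\psi^2Q_{2k}$ is holomorphic on $\Omega$, the pole of $Q_{2k}$ along $z_1=0$ is at most double. Hence $B^2Q_{2k}$ has no pole along this hyperplane, nor along its $\Gamma$-translates. It therefore lies in $M_*^!(L)$.
\end{proof}

\section{Free algebras for lattices of \texorpdfstring{$AE$}{AE}-type}\label{sec:AE}
In this section we verify the conditions of Corollary \ref{cor:criterion} for $L_1=E_7$ and then for $L_1=E_6$. Here $L_0$ is one of $0$, $A_1$, $A_2$, $A_3$, $2A_1$. All generators of $J(L_1)$ satisfy $d\leq5t$, so Theorem \ref{th:leading} gives
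\begin{equation}\label{eq:slope}
k\geq t(\kappa-5)\quad\text{for every nonzero $F\in M_k^!(L)$ of $\xi$-order at least $t$.}
\end{equation}

\subsection{A change of cusp}

\begin{lemma}\label{lem:top}
The generators of $R(L)$ lift for $L=A_3\oplus E_7$ and for $L=2A_1\oplus E_7$.
\end{lemma}

\begin{proof}
Let $\widetilde L=A_1\oplus D_m$, with $m=9$ in the first case and $m=8$ in the second. Let $\alpha$ be the nonzero class of $A_1'/A_1$, and let $\beta$ and $\gamma$ be the vector class and a spinor class of $D_m'/D_m$. The class $\alpha+\beta$ has order two and norm $3/2$, so it spans a copy of the discriminant form of $E_7$. Its orthogonal complement $\{0,\beta,\alpha+\gamma,\alpha+\beta+\gamma\}$ has norms $0,1,(m-6)/4,(m-6)/4$ modulo $2$, and is cyclic exactly when $m=9$. This is the discriminant form of $A_3$ for $m=9$ and of $2A_1$ for $m=8$.

An even indefinite lattice is determined by its signature and discriminant form if its rank exceeds the number of generators of its discriminant group by at least two \cite[Corollary 1.13.3]{Nik80}. Hence $2U\oplus L\cong2U\oplus\widetilde L$. After composing with $-1$ on one copy of $U$ if necessary, the isometry identifies the two domains. It identifies the two groups, and by Lemma \ref{lem:arrangement} it identifies $\cH_L$ with $\cH_{\widetilde L}$. So $M_*^!(L)\cong M_*^!(\widetilde L)$.

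The lattice $\widetilde L$ is of $AD$-type. By \S\ref{sec:free}, this algebra is freely generated in weights
\begin{align*}
&1,2,4,4,6,6,6,8,8,10,10,12,14 &&(m=9),\\
&2,2,4,6,6,6,8,8,10,10,12,14 &&(m=8).
\end{align*}
On the other hand, $\kappa=8$ for $L$. The generators of $R(L)$ have weights $4,6$, then $1,2,4$ or $2,2$ respectively, and then $8,6,10,8,6,12,10,14$. The lists agree, so condition (3) of Corollary \ref{cor:criterion} holds.
\end{proof}

\subsection{Restriction to smaller lattices}
We use the quasi-pullback, a construction that goes back to Borcherds \cite{Bor95}.

\begin{lemma}\label{lem:pullback}
Let $0\neq\ell\in L'$, and suppose that $L$ and $L^-=L\cap\ell^\perp$ are both of $AE$-type. If $0\neq F\in M_k^!(L)$ has order $s$ along $\ell^\perp$, then
$$
F^-=\big(\latt{\ell,\fz}^{-s}F\big)\big|_{\ell^\perp}
$$
is a nonzero element of $M_{k+s}^!(L^-)$.
\end{lemma}

\begin{proof}
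Let $M^-=2U\oplus L^-$. An element of $\widetilde{\mathrm O}^+(M^-)$, extended so as to fix $\ell$, lies in $\Gamma$. So the restriction of $(\ell,\cZ)^{-s}F$ to $\ell^\perp$ is a nonzero meromorphic modular form of weight $k+s$. Its poles lie on the intersections of $\ell^\perp$ with the other hyperplanes $v^\perp$ of $\cH_L$. Such an intersection is cut out by the projection of $v$ to $(M^-)'$, whose norm is at most $(v,v)<1$. By Lemma \ref{lem:arrangement} it lies in $\cH_{L^-}$.
\end{proof}

\begin{lemma}\label{lem:E7}
The generators of $R(L)$ lift for $L=A_2\oplus E_7$, $A_1\oplus E_7$ and $E_7$.
\end{lemma}

\begin{proof}
Starting from Lemma \ref{lem:top}, we pass from $L=A_n\oplus E_7$ to $L^-=A_{n-1}\oplus E_7$ for $n=3,2,1$, by restricting to the hyperplane $z_{n+1}=0$ in the coordinates of $A_n$. Here $A_0=0$, and a superscript $-$ marks the data of $L^-$. The order of $\Theta$ along this hyperplane is $\mu=1$ if $n>1$, and $\mu=2$ if $n=1$. In both cases
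$$
(z_{n+1}^{-\mu}\Theta)|_{z_{n+1}=0}=\pm\Theta^-,\qquad \kappa^-=\kappa+\mu\geq9.
$$

By Lemma \ref{lem:low} we need only consider generators $\phi$ of $J(E_7)$ of index $t\geq2$. Their weights $-d$ satisfy $d\geq5t-4$. Let $F\in M^!_{\kappa t-d}(L)$ lift $\widehat\phi$, and let $s$ be its order along $z_{n+1}=0$. Since $F_t$ has order $\mu t$, we have $s\leq\mu t$. Suppose that $s<\mu t$. By \eqref{eq:termwise} the nonzero form $F^-$ then has $\xi$-order at least $t+1$, while its weight is
$$
\kappa t-d+s<\kappa^-t-d\leq t(\kappa^--5)+4\leq(t+1)(\kappa^--5).
$$
This contradicts \eqref{eq:slope}. So $s=\mu t$, and $F^-$ has leading term $\pm(\Delta\Theta^-\xi)^t\phi$.
\end{proof}

We now view $E_6$ as the orthogonal complement in $E_7$ of a minimal vector $\ell\in E_7'$, which has norm $3/2$. Let $\phi_5$ and $\phi_9$ be the generators of $J(E_6)$ of weights $-5$ and $-9$. They are the only generators of odd weight. Restriction maps between rings of Jacobi forms have been studied through explicit generators in \cite{DJK21}. For our purpose a dimension count suffices.

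\begin{lemma}\label{lem:restriction}
Restriction to $\ell^\perp$ maps $J(E_7)$ onto the subring of forms of even weight in $J(E_6)$.
\end{lemma}

\begin{proof}
The image lies in that subring, since all generators of $J(E_7)$ have even weight. The $56$ minimal vectors of $E_7'$ form one Weyl orbit. Let $\Lambda$ contain one vector from each pair $\pm\lambda$. Then $\theta_\Lambda$ has weight $-28$ and index $28\cdot\frac32/7=6$. A reflection in a root preserves $\theta_\Lambda$ up to sign, and the sign is $+$ because $\theta_\Lambda$ does not vanish identically on the mirror. So $\theta_\Lambda\in J(E_7)$.

A form in $J(E_7)$ that vanishes on $\ell^\perp$ vanishes wherever $\latt{\lambda,\fz}\in\ZZ\tau+\ZZ$ for some $\lambda\in\Lambda$. These are the zeros of $\theta_\Lambda$, and they are simple. As $\theta_\Lambda$ has nonzero $q^0$-term, the quotient is again a weak Jacobi form. Thus $\theta_\Lambda$ generates the kernel of the restriction map.

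We compare Hilbert series, with $x$ recording the weight and $y$ the index. We omit the factors belonging to $G_4$, $G_6$ and the pairs $(0,1)$, $(2,1)$, $(6,2)$, $(8,2)$, $(12,3)$, which are common to both rings. What remains for the image is
$$
\frac{1-x^{-28}y^6}{(1-x^{-10}y^2)(1-x^{-14}y^3)(1-x^{-18}y^4)}=\frac{1+x^{-14}y^3}{(1-x^{-10}y^2)(1-x^{-18}y^4)}.
$$
This is the Hilbert series of $\CC[\phi_5^2,\phi_5\phi_9,\phi_9^2]$, so the image is the whole subring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for $AE$-type]
Lemmas \ref{lem:top} and \ref{lem:E7} and Corollary \ref{cor:criterion} settle the case $L_1=E_7$. Let $L=L_0\oplus E_6$, and let $0\neq\phi\in J(E_6)$ have even weight. By Lemma \ref{lem:restriction}, $\phi$ is the restriction of some $\chi\in J(E_7)$. A lift of $\widehat\chi$ to $M_*^!(L_0\oplus E_7)$ has no pole along $\ell^\perp$, since this hyperplane has norm $3/2$. By Lemma \ref{lem:pullback} with $s=0$, its restriction lifts $\widehat\phi$. In view of Lemma \ref{lem:low}, only $\widehat\phi_9$ remains.

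Let $F$, $X$ and $Y$ lift $\widehat\phi_5$, $\widehat\phi_5\widehat\phi_9$ and $\widehat\phi_9^{\,2}$. Then $X^2-F^2Y$ has weight $6\kappa-28$ and is $O(\xi^7)$. Since $\kappa\geq8$, we have $6\kappa-28<7(\kappa-5)$, and \eqref{eq:slope} gives $X^2=F^2Y$. The square of $X/F$ is therefore holomorphic outside $\cH_L$, and so is $X/F$ itself. This form lifts $\widehat\phi_9$, and Corollary \ref{cor:criterion} completes the proof.
\end{proof}

\section{Appendix: The five additional cases}
The table gives the weights of the generators for the lattices in \eqref{eq:families} that are not covered by \cite[Theorem 1.2]{WW}. They agree with the weights predicted there. By the proof of Lemma \ref{lem:top}, the last two algebras are those of $A_1\oplus D_8$ and $A_1\oplus D_9$, seen from another cusp.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|c|}
\hline
L_0&L_1&\text{Eisenstein}&\text{Abelian}&\text{Jacobi}\\ \hline
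2A_1&E_6&4,6&2,2&3,6,7,8,8,10,12\\
A_3&E_6&4,6&1,2,4&3,6,7,8,8,10,12\\
A_2&E_7&4,6&1,3&7,8,9,10,12,13,15,18\\
2A_1&E_7&4,6&2,2&6,6,8,8,10,10,12,14\\
A_3&E_7&4,6&1,2,4&6,6,8,8,10,10,12,14\\ \hline
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{AG20} D. Adler and V. Gritsenko, \emph{The $D_8$-tower of weak Jacobi forms and applications}, J. Geom. Phys. \textbf{150} (2020), 103616.

\bibitem{Aok00} H. Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. \textbf{40} (2000), 581--588.

\bibitem{Ber00} M. Bertola, \emph{Frobenius manifold structure on orbit space of Jacobi groups; Part I}, Differential Geom. Appl. \textbf{13} (2000), 19--41.

\bibitem{Bor95} R. E. Borcherds, \emph{Automorphic forms on $\mathrm O_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{Bor98} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

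\bibitem{CMW24} A. Clingher, A. Malmendier and B. Williams, \emph{K3 surfaces and orthogonal modular forms}, arXiv:2411.05970.

\bibitem{CMW26} A. Clingher, A. Malmendier and B. Williams, \emph{On the Vinberg family of K3 surfaces}, arXiv:2606.07849.

\bibitem{DJK21} Z. Duan, D. Jaramillo Duque and A.-K. Kashani-Poor, \emph{Weyl invariant Jacobi forms along Higgsing trees}, arXiv:2012.10427.

\bibitem{Gri94} V. Gritsenko, \emph{Modular forms and moduli spaces of abelian and K3 surfaces}, St. Petersburg Math. J. \textbf{6} (1995), 1179--1208.

\bibitem{GHS09} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478.

\bibitem{Igu62} J. Igusa, \emph{On Siegel modular forms of genus two}, Amer. J. Math. \textbf{84} (1962), 175--200.

\bibitem{Loo03} E. Looijenga, \emph{Compactifications defined by arrangements, II: Locally symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003), 527--588.

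\bibitem{Nik80} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{Vin10} E. B. Vinberg, \emph{Some free algebras of automorphic forms on symmetric domains of type IV}, Transform. Groups \textbf{15} (2010), 701--741.

\bibitem{VS17} E. B. Vinberg and O. V. Shvartsman, \emph{A criterion of smoothness at infinity for an arithmetic quotient of the future tube}, Funct. Anal. Appl. \textbf{51} (2017), 32--47.

\bibitem{Wan21} H. Wang, \emph{Weyl invariant Jacobi forms: a new approach}, Adv. Math. \textbf{384} (2021), 107752.

\bibitem{WW20} H. Wang and B. Williams, \emph{On some free algebras of orthogonal modular forms}, Adv. Math. \textbf{373} (2020), 107332.

\bibitem{WW23} H. Wang and B. Williams, \emph{On weak Jacobi forms of rank two}, J. Algebra \textbf{634} (2023), 722--754; arXiv:2102.11190.

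\bibitem{WW} H. Wang and B. Williams, \emph{Modular forms with poles on hyperplane arrangements}, arXiv:2112.06524. Numbering refers to the version of December 2021.

\bibitem{Wir92} K. Wirthm\"uller, \emph{Root systems and Jacobi forms}, Compositio Math. \textbf{82} (1992), 293--354.

\end{thebibliography}

\end{document}
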